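\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Rr}{{\mathbb{R}}}
\newcommand{\Tt}{{\mathbb{T}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newcommand{\cqd}{\hfill $\blacksquare$\medskip}
\newcommand{\Pf}{{\noindent \sc Proof. \ }}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}

\begin{document}
\title[Subquadratic mean field games]{Subquadratic Mean Field Games with Couplings of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscous mean field games on the $d$-dimensional torus, with a
local nondecreasing coupling and a Hamiltonian that grows like
$|p|^\gamma$, $1<\gamma<2$. No growth condition is imposed on the
coupling. We first prove that classical solutions exist when
$\gamma<1+\frac1{d-1}$; the range known before ended at
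$1+\frac1{d+1}$. Next we obtain estimates for the time derivatives of
solutions. With these we show that in dimension three, for every
$\gamma<2$, the system has a solution that is smooth for $0<t<T$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the smoothness of solutions of the mean
field game system \cite{LL}
\begin{equation}
\label{mfg}
\begin{cases}
-u_t-\Delta u+H(x,Du)=f(m),\\
m_t-\Delta m-\dv\big(mH_p(x,Du)\big)=0,\\
m(0)=m_0,\qquad u(T)=u_T,
\end{cases}
\end{equation}
in $(0,T)\times\Tt^d$. Here $u$ is the value function of a controlled
diffusion, $m$ is the density of the optimal process, and the coupling
$f$ is nondecreasing. The Hamiltonian is convex in $p$ and grows like
$|p|^\gamma$. An increasing coupling penalizes concentration, so it is
natural to ask whether solutions are smooth however fast $f$ grows.
This is stated as an open question in \cite{CG}, already for
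$f(m)=m^r$; see also the account in \cite{Goffi}.

We answer it affirmatively in two cases, for every smooth nondecreasing
$f$ that is bounded below. If
\begin{equation}
\label{range}
1<\gamma<1+\frac1{d-1},
\end{equation}
then (\ref{mfg}) has a unique solution that is smooth on
$[0,T]\times\Tt^d$ (theorem \ref{classical}). If $d=3$ and $\gamma$ is
any number in $(1,2)$, then it has a solution that is smooth on
$(0,T)\times\Tt^3$ (theorem \ref{three}). The second result needs a
stronger hypothesis on the dependence of $H$ on $x$, and for
$\gamma\geq\frac32$ it gives no smoothness at $t=0$ or $t=T$. For
$d\geq4$ we prove no smoothness outside the range (\ref{range}).

The paper is organized in the following way. Section \ref{secsys}
contains the hypotheses and a truncated problem. In section
\ref{secdrift} we estimate the drift $H_p(x,Du)$ and its space
derivatives with respect to the measure $m$. These estimates bound the
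density in the range (\ref{range}) (section \ref{secclass}). We then
estimate time derivatives (section \ref{sectime}), show that the second
order energy does not concentrate on short time intervals (section
\ref{secconc}), and apply both facts in dimension three (section
\ref{secthree}).

Weak solutions of (\ref{mfg}) exist in great generality
\cite{Porretta}, \cite{CGPT}. For couplings of unrestricted growth,
classical solutions were known in two situations. One is $H=|p|^2$,
where the Hopf-Cole transform applies \cite{CLLP}. The other, due to
P.-L. Lions \cite{Lions} (see the introduction of \cite{CG}), is that of
exponents $\gamma$ up to $1+\frac1{d+1}$. Beyond this value the known
results restrict $f$. The subquadratic case was studied by D. Gomes,
E. Pimentel and H. S\'anchez-Morgado \cite{GPS}. The best result we know
is by M. Cirant and A. Goffi \cite{CG}, who treat couplings comparable
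to $m^r$ when
$$
r<\frac{q}{d-2}\,\frac{d}{d+2-q},\qquad q=\frac{\gamma}{\gamma-1}<d+2.
$$
In terms of $q$, condition (\ref{range}) reads $q>d$, whereas Lions'
threshold is $q=d+2$.

In \cite{GPS} and \cite{CG} one bounds $f(m)$ in a Lebesgue space and
then appeals to regularity theory for the Hamilton-Jacobi equation. This
is where the growth of $f$ enters. We use the Hamilton-Jacobi equation
only to obtain estimates in which the coupling has a good sign, and we
bound $m$ from the Fokker-Planck equation by De Giorgi's method. To do
so we split the drift at a height adapted to each level set of $m$. The
resulting bounds depend on $f$ only through two of its values.

Several ingredients are known. The estimates of section \ref{secdrift}
come from \cite{LL}, \cite{GPS} and \cite{CG}. For a single viscous
Hamilton-Jacobi equation, second derivatives were estimated against the
density of the optimal diffusion in \cite{Gomes}. Monotonicity was used
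to estimate time derivatives in first order games by A. Prosinski and
F. Santambrogio \cite{PS} and by P. J. Graber and A. M\'esz\'aros
\cite{GM}. With viscosity and $\gamma<2$ that argument produces a Fisher
information with an unbounded weight, which we control in proposition
\ref{time}.

\section{The mean field game system}
\label{secsys}

In this section we fix the hypotheses and recall how to solve
(\ref{mfg}) when the coupling is bounded.

Let $d\geq2$, $1<\gamma<2$ and $q=\gamma/(\gamma-1)$, so that $q>2$. The
torus has volume one, and $\jb p=(1+|p|^2)^{1/2}$. We suppose that $H$
is smooth on $\Tt^d\times\Rr^d$ and that, for some $\kappa\geq1$,
\begin{gather}
\label{H1}
\kappa^{-1}\jb p^{\gamma-2}\,\mathrm{Id}\leq H_{pp}\leq
\kappa\jb p^{\gamma-2}\,\mathrm{Id},\\
\label{H2}
|H_{xx}|\leq\kappa\jb p^{\gamma},\qquad
|H_{xp}|\leq\kappa\jb p^{\gamma-1}.
\end{gather}
In sections \ref{secconc} and \ref{secthree} we replace (\ref{H2}) by
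the stronger condition
\begin{equation}
\label{H3}
|H_{xx}|\leq\kappa\jb p,\qquad |H_{xp}|^2\leq\kappa\jb p^{\gamma-1}.
\end{equation}
For example, $a(x)\jb p^\gamma+B(x)\cdot p+V(x)$ with $a>0$ satisfies
(\ref{H1}), and it satisfies (\ref{H2}) if $B$ is constant. If $a$ and
$B$ are both constant it satisfies (\ref{H3}). Integrating (\ref{H1})
along rays gives
\begin{equation}
\label{growth}
\begin{gathered}
|H_p|\leq C\jb p^{\gamma-1},\qquad -C\leq H\leq C\jb p^\gamma,\\
p\cdot H_p-H\geq c\jb p^\gamma-C.
\end{gathered}
\end{equation}

The coupling $f$ is nondecreasing and continuous on $[0,\infty)$, and
smooth on $(0,\infty)$. Adding a constant to $f$ changes $u$ by an
affine function of $t$, so we take $f(0)=0$. The data $m_0$ and $u_T$
are smooth, with $m_0>0$ and $\int m_0=1$. We write $\mu=\max m_0$. By a
\emph{classical solution} we mean one that is smooth on
$[0,T]\times\Tt^d$ and has $m>0$.

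\begin{lem}
\label{bounded}
If $f$ is bounded, then (\ref{mfg}) has a classical solution.
\end{lem}
\Pf This is the standard fixed point argument \cite{LL}, based on the
parabolic estimates of \cite{LSU}. Given a continuous $\bar m\geq0$,
solve the first equation with right-hand side $f(\bar m)$. The
comparison principle bounds $u$. Since $\gamma<2$, the $L^s$ estimates
for the heat equation and the inequality
$\|Du\|_{2s}^2\leq C\|u\|_\infty\|D^2u\|_s$ bound $u$ in $W^{2,1}_s$ for
every finite $s>1$. Hence the drift is bounded. The solution $m$ of the
second equation is then H\"older continuous and lies between two
positive constants. None of these bounds depends on $\bar m$, so
$\bar m\mapsto m$ has a fixed point by Schauder's theorem. It is smooth
by the Schauder estimates.
\cqd

For each integer $j\geq1$ choose a smooth bounded nondecreasing function
$\theta_j$ with $\theta_j(s)=s$ on $[0,j]$ and $\theta_j(s)\leq s$
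everywhere. Put $f_j=f\circ\theta_j$. Then $f_j\leq f$, and lemma
\ref{bounded} provides a classical solution $(u_j,m_j)$ with coupling
$f_j$.

Except in theorems \ref{classical} and \ref{three}, $(u,m)$ will be a
given classical solution. The constants $c,C>0$ may depend on $d$, $T$,
$H$, $m_0$, $u_T$ and \emph{an upper bound for $f(2\mu)$}, but not
otherwise on $f$. In particular they are the same for all $(u_j,m_j)$.
The symbols $\int$ and $\iint$, with no limits or differentials, denote
integrals over $\Tt^d$ and $(0,T)\times\Tt^d$. Note that $\int m=1$ at
all times.

We will twice use the iteration lemma of G. Stampacchia \cite{KS}.

\begin{lem}
\label{iter}
Let $\varphi\geq0$ be nonincreasing on $[k_0,k_0+\delta]$. Suppose that,
for some $A,r>0$ and $\sigma>1$,
$$
\varphi(k')\leq A\,(k'-k)^{-r}\varphi(k)^\sigma\qquad
(k_0\leq k<k'\leq k_0+\delta).
$$
If $A\,\delta^{-r}\varphi(k_0)^{\sigma-1}\leq2^{-r\sigma/(\sigma-1)}$,
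then $\varphi(k_0+\delta)=0$.
\end{lem}
\Pf By induction,
$\varphi(k_0+\delta-2^{-n}\delta)\leq2^{-nr/(\sigma-1)}\varphi(k_0)$ for
all $n\geq0$.
\cqd

\section{Estimates for the drift}
\label{secdrift}

We now collect the estimates that follow from the monotonicity of $f$ by
differentiating in space. Set
$$
b=H_p(x,Du),\qquad \lambda=\jb{Du},\qquad w=\lambda^{2-\gamma}.
$$
By (\ref{growth}), and because $(\gamma-1)(q-2)=2-\gamma$,
\begin{equation}
\label{weights}
1\leq w\leq\lambda^\gamma,\qquad |b|^{q-2}\leq Cw,\qquad
|b|^q+w|b|^2\leq C\lambda^\gamma.
\end{equation}
Define the following functions of time:
$$
K=\int m\lambda^\gamma,\qquad
E=\int m\big(w^{-1}|D^2u|^2+w|Db|^2\big),\qquad
Q=\int Du\cdot Dm.
$$

\begin{pro}
\label{first}
We have $u\geq u_T-C(T-t)$ and
$$
\sup_t\int|u|+\int_0^TK\,dt+\iint mf(m)\leq C.
$$
\end{pro}
\Pf The lower bound follows from the comparison principle, since
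$f\geq0$. Integrating the first equation and using $H\geq-C$ we get
\begin{equation}
\label{mean}
\int\big(u(t)-u_T\big)\leq C(T-t)+\int_t^T\!\!\int f(m)\,dx\,ds.
\end{equation}
The two equations give
$$
\frac d{dt}\int um=-\int m\,(Du\cdot H_p-H)-\int mf(m).
$$
As $u$ is bounded below and $m_0\leq\mu$, it follows from (\ref{growth})
and (\ref{mean}) that
$$
c\int_0^TK\,dt+\iint mf(m)\leq C+\int u(0)m_0\leq C+\mu\iint f(m).
$$
Now $\mu f(m)\leq\mu f(2\mu)+\frac12mf(m)$, so the last term can be
absorbed. Returning to (\ref{mean}) we bound $\int|u|$.
\cqd

Let $e$ be one of the variables $t,x_1,\dots,x_d$. Differentiating
(\ref{mfg}) we find
\begin{align*}
\partial_tu_e&=-\Delta u_e+b\cdot Du_e+H_e-f'(m)m_e,\\
\partial_tm_e&=\Delta m_e+\dv(m_eb+mb_e),
\end{align*}
in which $b_e=H_{pp}Du_e+H_{ep}$ and $H_t=0$. Therefore
\begin{equation}
\label{pair}
\frac d{dt}\int u_em_e=\int m_eH_e-\int f'(m)m_e^2-\int m\,b_e\cdot Du_e.
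\end{equation}

\begin{pro}
\label{second}
At every time,
\begin{equation}
\label{EQ}
E\leq-CQ'+C\int m\big(|H_{xx}|+w|H_{xp}|^2\big).
\end{equation}
Furthermore $\int_0^TE\,dt\leq C$.
\end{pro}
\Pf Take $e=x_i$ in (\ref{pair}), integrate the first term on the right
by parts, and sum over $i$. Since $f'\geq0$,
$$
Q'\leq-\sum_i\int m\big(H_{pp}Du_{x_i}\cdot Du_{x_i}
+2H_{x_ip}\cdot Du_{x_i}+H_{x_ix_i}\big).
$$
By (\ref{H1}) and Young's inequality, $\int mw^{-1}|D^2u|^2$ is bounded
by the right-hand side of (\ref{EQ}). The same is then true of $E$,
because $|Db|\leq Cw^{-1}|D^2u|+|H_{xp}|$.

By (\ref{H2}) the integral in (\ref{EQ}) is at most $CK$. Finally,
$Q(0)=-\int u(0)\Delta m_0$ and $Q(T)=-\int m(T)\Delta u_T$ are bounded
by proposition \ref{first}.
\cqd

The weight $w$ is large wherever the drift is large. The next lemma
expresses this in the form that we need. Fix a smooth function
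$\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$.

\begin{lem}
\label{split}
For each $\Lambda>0$ we can write $b=b_1+b_2$ with
$$
|b_1|\leq2\Lambda,\qquad\int m|\dv b_2|^2\leq C\Lambda^{2-q}E.
$$
\end{lem}
\Pf Let $b_1=\chi(|b|/\Lambda)\,b$. Then $|Db_2|\leq C|Db|$, and $Db_2$
vanishes where $|b|<\Lambda$. Where $|b|\geq\Lambda$ we have
$1\leq C\Lambda^{2-q}w$, by (\ref{weights}).
\cqd

\section{Classical solutions}
\label{secclass}

In this section we bound the density in the range (\ref{range}), and
then remove the truncation of the coupling.

\begin{teo}
\label{global}
Assume (\ref{H1}), (\ref{H2}) and $q>d$. Then every classical solution
satisfies $m\leq C$ on $[0,T]\times\Tt^d$.
\end{teo}
\Pf Let $M$ be the maximum of $m$. We may suppose $M\geq2\mu$, and so
$M\geq1$. Put $n=m/M$. For $\frac12\leq k\leq\frac34$ let
$v=(n-k)_+$, and let $a(k)>0$ be the measure of the set $\{n>k\}$ in
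$(0,T)\times\Tt^d$. Observe that $v(0)=0$ and that
$a(\frac12)\leq2T/M$.

Multiply the equation $n_t=\Delta n+\dv(nb)$ by $v$ and split $b$ as in
lemma \ref{split}. Since $n\,Dv=D(kv+\frac12v^2)$,
$$
\frac12\frac d{dt}\int v^2+\int|Dv|^2
=-\int n\,b_1\cdot Dv+\int\big(kv+\tfrac12v^2\big)\dv b_2.
$$
The first term on the right is at most
$\frac12\int|Dv|^2+2\Lambda^2|\{n(t)>k\}|$. For the second, note that
$kv+\frac12v^2\leq n\mathbf 1_{\{n>k\}}$ and $n\leq1$. Its time integral
is therefore at most
$$
a(k)^{1/2}\Big(\iint n|\dv b_2|^2\Big)^{1/2}
\leq C\Big(\frac{a(k)\Lambda^{2-q}}M\Big)^{1/2},
$$
by lemma \ref{split} and proposition \ref{second}. We choose
$\Lambda=(Ma(k))^{-1/(q+2)}$, which balances the two contributions, and
obtain
$$
\sup_t\int v^2+\iint|Dv|^2\leq CM^{-\frac2{q+2}}a(k)^{\frac q{q+2}}
\leq Ca(k)^{\frac q{q+2}}.
$$
By the parabolic Sobolev inequality \cite{LSU}, the left-hand side
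controls the square of the norm of $v$ in
$L^{2(d+2)/d}((0,T)\times\Tt^d)$. Thus, for $k<k'\leq\frac34$,
$$
a(k')\leq C(k'-k)^{-\frac{2(d+2)}d}a(k)^\sigma,\qquad
\sigma=\frac{q(d+2)}{d(q+2)}.
$$
The condition $q>d$ means exactly that $\sigma>1$. If $M$ exceeded a
suitable constant $C$, then $a(\frac12)$ would be small enough for lemma
\ref{iter} to give $a(\frac34)=0$. This is impossible, as $\max n=1$.
\cqd

\begin{teo}
\label{classical}
Let $1<\gamma<1+\frac1{d-1}$ and assume (\ref{H1}) and (\ref{H2}). Let
$f$ be any nondecreasing function in
$C([0,\infty))\cap C^\infty((0,\infty))$. Then (\ref{mfg}) has a unique
classical solution.
\end{teo}
\Pf By theorem \ref{global}, $m_j\leq C$ for all $j$. If $j\geq C$ then
$f_j(m_j)=f(m_j)$, so $(u_j,m_j)$ solves (\ref{mfg}).

Uniqueness is the argument of \cite{LL}. For two solutions $(u,m)$ and
$(\tilde u,\tilde m)$, the function $\int(u-\tilde u)(m-\tilde m)$
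vanishes at $t=0$ and at $t=T$. Its derivative is nonpositive, and by
the strict convexity of $H$ it is negative unless $Du=D\tilde u$. Hence
$Du=D\tilde u$. The second equation then gives $m=\tilde m$, and the
first gives $u=\tilde u$.
\cqd

When $d=2$ this theorem covers all subquadratic exponents. When $d=3$ it
covers $\gamma<\frac32$, and the rest of the paper deals with the
remaining ones.

\section{Estimates on time derivatives}
\label{sectime}

The results of this section hold in any dimension, under (\ref{H1}) and
(\ref{H2}). Write $\ell=\log m$ and $z=D\ell$, so that
\begin{equation}
\label{flux}
m_t=\dv\big(m(z+b)\big).
\end{equation}
We start with the Fisher information $I=\int m|z|^2$.

\begin{pro}
\label{fisher}
We have $\sup_tI\leq C$. Moreover, for each $s\geq0$,
\begin{equation}
\label{logs}
\sup_t\int m\jb\ell^s+\iint m\jb\ell^s|z|^2\leq C_s.
\end{equation}
\end{pro}
\Pf We use the classical computation of Bakry and \'Emery \cite{BE}.
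From $\ell_t=\Delta\ell+|z|^2+b\cdot z+\dv b$ and (\ref{flux}) we get,
summing over repeated indices,
$$
I'=\int m\big(2z\cdot\Delta z+z\cdot D|z|^2\big)
+2\int m\big(z_iz_j\partial_ib^j+z_i\partial_j\partial_ib^j\big),
$$
where $b^j$ are the components of $b$. Integrating by parts the terms
with $\Delta z$ and $\partial_j\partial_ib^j$,
$$
I'=-2\int m\,\partial_jz_i\big(\partial_jz_i+\partial_ib^j\big)
\leq\frac12\int m|Db|^2\leq\frac12E.
$$
Thus $I\leq C$ by proposition \ref{second}. This bounds $\sqrt m$ in
$H^1$, and so $m$ in $L^{1+1/d}$, at each time. Since
$m\jb\ell^s\leq C_s(1+m^{1+1/d})$, the first term in (\ref{logs}) is
bounded.

For the second, define $\theta(\ell)=\int_0^\ell\jb r^sdr$ and
$\Theta(m)=\int_0^m\theta(\log r)\,dr$. Then
$|\Theta(m)|\leq C_sm\jb\ell^{s+1}$, so $\int\Theta(m)$ is bounded. By
(\ref{flux}),
$$
\frac d{dt}\int\Theta(m)=-\int m\jb\ell^sz\cdot(z+b)
\leq-\frac12\int m\jb\ell^s|z|^2+\frac12\int m\jb\ell^s|b|^2.
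$$
As $q>2$, we have $\jb\ell^s|b|^2\leq|b|^q+\jb\ell^{sq/(q-2)}$. The last
integral is therefore at most $C_sK$, and it remains to integrate in
time.
\cqd

Next we estimate together the quantities
$$
R=\int mw^{-1}|Du_t|^2,\qquad J=\int mw|z|^2.
$$
Identity (\ref{pair}) controls $R$ in terms of $J$, and the
Fokker-Planck equation controls $J$ in terms of $\sqrt R$. From now on
$0<\tau<T/4$, and constants may also depend on $\tau$.

\begin{pro}
\label{time}
We have $\int_\tau^{T-\tau}(R+J)\,dt\leq C$.
\end{pro}
\Pf Let $\eta(t)$ be a smooth function with compact support in $(0,T)$
and values in $[0,1]$, equal to $1$ on $[\tau,T-\tau]$. Put
$\Psi=\int u_tm_t$. By (\ref{pair}) with $e=t$ and (\ref{H1}),
$\Psi'\leq-R/\kappa$. By (\ref{flux}) and (\ref{weights}),
$$
|\Psi|=\Big|\int m\,Du_t\cdot(z+b)\Big|\leq C\sqrt{R\,(J+K)}.
$$
Hence $\int_0^T\eta^4R\,dt\leq C\int_0^T\eta^3\sqrt{R(J+K)}\,dt$, and so
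\begin{equation}
\label{RJ}
\int_0^T\eta^4R\,dt\leq C+C\int_0^T\eta^2J\,dt.
\end{equation}

Now let $Z=\int mw(\ell-1)$. Multiplying (\ref{flux}) by $w\ell$ we
obtain
\begin{equation}
\label{Jid}
J=-Z'-\int mw\,b\cdot z-\int m\ell\,(z+b)\cdot Dw+\int m(\ell-1)w_t.
\end{equation}
To estimate the right-hand side, note that
$$
|Dw|\leq\lambda^{1-\gamma}|D^2u|,\qquad
|w_t|\leq\lambda^{1-\gamma}|Du_t|\leq|Du_t|.
$$
Since $w^{q/(q-2)}=\lambda^\gamma$, Young's inequality gives
$\jb\ell^2w\leq\jb\ell^q+\lambda^\gamma$. In view of (\ref{logs}) and
$K\geq1$,
$$
\int m\jb\ell^2w\leq CK,\qquad\text{and in particular}\quad|Z|\leq CK.
$$
Using also $|b||Dw|\leq C|D^2u|$ and the Cauchy-Schwarz inequality, we
find
\begin{gather*}
\int mw|b||z|\leq C\sqrt{JK},\qquad
\int m|\ell||b||Dw|\leq C\sqrt{EK},\\
\int m|\ell-1||w_t|\leq C\sqrt{RK}.
\end{gather*}
For the remaining term we claim that
$$
\ell^2\lambda^{2-2\gamma}w\leq w+|\ell|^q.
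$$
This is clear if $|\ell|\leq\lambda^{\gamma-1}$. Otherwise
$w=\lambda^{(\gamma-1)(q-2)}\leq|\ell|^{q-2}$, and the left-hand side is
at most $|\ell|^q$. Thus, with $L=\int m\jb\ell^q|z|^2$,
$$
\int m|\ell||z||Dw|\leq
\sqrt E\,\Big(\int m\,\ell^2\lambda^{2-2\gamma}w|z|^2\Big)^{1/2}
\leq\sqrt{E(J+L)}.
$$
Inserting these bounds in (\ref{Jid}) yields
$$
J\leq-2Z'+C(E+K+L)+C\sqrt{RK}.
$$
The integrals of $E$, $K$, $L$ and $|Z|$ over $(0,T)$ are bounded, by
propositions \ref{first}, \ref{second} and \ref{fisher}. Multiplying by
$\eta^2$ and integrating, we conclude that
$$
\int_0^T\eta^2J\,dt\leq C+C\Big(\int_0^T\eta^4R\,dt\Big)^{1/2}.
$$
Together with (\ref{RJ}), this bounds both integrals.
\cqd

The previous proposition implies two bounds that hold at each time. Let
$$
N=\int\frac{m_t^2}m,\qquad U=\int m\lambda.
$$

\begin{pro}
\label{sup}
We have $N+U\leq C$ on $[\tau,T-\tau]$.
\end{pro}
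\Pf Put $\phi=m_t/m$ and $G=\int m|D\phi|^2$. Since $z_t=D\phi$,
differentiating (\ref{flux}) gives
$m_{tt}=\dv\big(m\phi(z+b)+mD\phi+mb_t\big)$. Therefore
$$
N'=\int\big(2\phi\,m_{tt}-\phi^2m_t\big)
=-2G-2\int m\,b_t\cdot D\phi\leq-G+\kappa^2R,
$$
where we used $|b_t|\leq\kappa w^{-1}|Du_t|$ and $w\geq1$. Also
$$
N=-\int m\,D\phi\cdot(z+b)\leq C\sqrt{G\,(I+K)}.
$$
With $\eta$ as in the previous proof, it follows that
$$
(\eta^2N)'\leq\kappa^2\eta^2R+C(I+K).
$$
Applying proposition \ref{time} on an interval that contains the support
of $\eta$, we obtain $\eta^2N\leq C$.

Next, $U'=\int m\lambda_t-\int m(z+b)\cdot D\lambda$. By
(\ref{weights}),
$$
|U'|\leq\sqrt{RK}+C\sqrt{E(J+K)}.
$$
So the oscillation of $U$ on $[\tau,T-\tau]$ is bounded. Its mean is
bounded as well, because $U\leq K$.
\cqd

\section{Non-concentration in time}
\label{secconc}

Proposition \ref{second} says only that $E$ is integrable. Here we prove
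that its integral over a short interval is small when $\gamma>\frac32$.
We estimate $Q$ in one way where $Du$ is large and in another way where
it is not.

\begin{pro}
\label{morrey}
Assume (\ref{H1}) and (\ref{H3}), and let $\beta=\gamma-\frac32$. If
$[t_0,t_0+\delta]\subset[\tau,T-\tau]$ and
$0<\delta\leq\min(1,\tau/2)$, then
$$
\int_{t_0}^{t_0+\delta}E\,dt\leq C\delta^\beta.
$$
\end{pro}
\Pf We work on $[\tau/2,T-\tau/2]$. There $I$, $N$ and $U$ are bounded,
and so are the integrals of $E$ and $R$. By (\ref{H3}), the integral in
(\ref{EQ}) is at most $CU$. Thus $E\leq-CQ'+C$.

For $\Gamma\geq1$ let $\Pi(p)=\chi(|p|/\Gamma)\,p$, and write
$Q=Q_1+Q_2$ with
$$
Q_1=\int\Pi(Du)\cdot Dm,\qquad Q_2=-\int m\dv\big(Du-\Pi(Du)\big).
$$
The derivative $D\Pi$ is bounded independently of $\Gamma$, and
$w\leq C\Gamma^{2-\gamma}$ wherever $D\Pi(Du)\neq0$. Since
$$
Q_1'=\int m\,z\cdot D\Pi(Du)Du_t-\int m_t\dv\big(\Pi(Du)\big),
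$$
we have
$$
|Q_1'|\leq C\Gamma^{1-\gamma/2}\big(\sqrt{RI}+\sqrt{EN}\big)
\leq C\Gamma^{1-\gamma/2}\big(\sqrt R+\sqrt E\big).
$$
The integrand of $Q_2$ vanishes where $|Du|<\Gamma$, and elsewhere
$w\leq\Gamma^{1-\gamma}\lambda$. Hence
$$
|Q_2|\leq C\sqrt{E\,\Gamma^{1-\gamma}U}\leq
C\Gamma^{(1-\gamma)/2}\sqrt E.
$$

Let $\zeta(t)\in[0,1]$ be a smooth function equal to $1$ on
$[t_0,t_0+\delta]$ and supported in $[t_0-\delta,t_0+2\delta]$, with
$|\zeta'|\leq2/\delta$. The integrals of $\sqrt R$ and $\sqrt E$ over
its support are at most $C\delta^{1/2}$. Therefore
\begin{align*}
\int_0^T\zeta E\,dt&\leq
C\int_0^T\big(\zeta|Q_1'|+|\zeta'||Q_2|\big)dt+C\delta\\
&\leq C\big(\Gamma^{1-\gamma/2}\delta^{1/2}
+\Gamma^{(1-\gamma)/2}\delta^{-1/2}+\delta\big).
\end{align*}
With $\Gamma=\delta^{-2}$, each of the first two terms equals
$\delta^\beta$, and $\delta\leq\delta^\beta$.
\cqd

\section{Regularity in dimension three}
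\label{secthree}

In this section $d=3$. We regard the Fokker-Planck equation as an
elliptic equation at each time. A high peak of the density forces $E$ to
be large, and by proposition \ref{sup} the peak cannot disappear
quickly. This is incompatible with proposition \ref{morrey}.

\begin{teo}
\label{interior}
Let $d=3$ and $\frac32\leq\gamma<2$, and assume (\ref{H1}) and
(\ref{H3}). Then every classical solution satisfies $m\leq C$ on
$[\tau,T-\tau]\times\Tt^3$.
\end{teo}
\Pf Here $2<q\leq3$ and $0\leq\beta<\frac12$. Let $h=\sqrt m$, so that
$\|h\|_2=1$. By proposition \ref{sup}, $\|h_t\|_2\leq C$ on
$[\tau,T-\tau]$. Define
$$
Y(k)=\max_{\tau\leq t\leq T-\tau}\|(h(t)-k)_+\|_2\leq1.
$$
Let $k_0\geq2$ be a large number, to be chosen; the constants below do
not depend on it. Fix $k_0\leq k<k'\leq2k_0$ with $Y(k')>0$, and put
$$
v=(h-k')_+,\qquad y(t)=\|v(t)\|_2,\qquad X=\frac{Y(k)}{k'-k}.
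$$
At each time in $[\tau,T-\tau]$ the set $\{h>k'\}$ has measure at most
$\min(X^2,\frac14)$. The Sobolev-Poincar\'e and H\"older inequalities
then give
\begin{equation}
\label{sob}
\|v\|_6\leq C\|Dv\|_2,\qquad y\leq CX^{2/3}\|Dv\|_2.
\end{equation}
Moreover $y\leq Y(k)\leq k_0X$, and so
$\int_{\{h>k'\}}h^2\leq10k_0^2X^2$.

Multiply (\ref{flux}) by $\psi=2\log_+(h/k')$ and split $b$ as in lemma
\ref{split}. This yields
$$
4\|Dv\|_2^2=-\int m_t\psi-2\int h\,b_1\cdot Dv
+\int(m-k'^2)_+\dv b_2.
$$
We have $h\psi\leq2hv/k'=2v+2v^2/k'$ and $(m-k'^2)_+\leq2hv$. By
(\ref{sob}), the three terms on the right satisfy
\begin{gather*}
\Big|\int m_t\psi\Big|\leq\sqrt N\,\|h\psi\|_2\leq
Cy+\frac C{k_0}\|Dv\|_2^2,\\
2\Big|\int h\,b_1\cdot Dv\Big|\leq\|Dv\|_2^2+40\Lambda^2k_0^2X^2,\\
\Big|\int(m-k'^2)_+\dv b_2\Big|\leq Cy\,\Lambda^{1-q/2}\sqrt E.
\end{gather*}
For $k_0$ large we can absorb the gradient terms. Using (\ref{sob})
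again, we conclude that for some constant $C_1$ and all $\Lambda>0$
\begin{equation}
\label{slice}
y^2X^{-4/3}\leq C_1\big(y+\Lambda^2k_0^2X^2
+y\,\Lambda^{1-q/2}\sqrt E\big).
\end{equation}

Write $Y=Y(k')$. The function $y(t)$ has Lipschitz constant at most $C$.
Thus $y\geq Y/2$ on an interval of length $cY$ contained in
$[\tau,T-\tau]$. By proposition \ref{morrey}, this interval contains a
time at which $E\leq CY^{\beta-1}$. We apply (\ref{slice}) at that time,
with
$$
\Lambda=\frac{Y}{\sqrt{8C_1}\,k_0X^{5/3}}.
$$
The left-hand side is at least $\frac14Y^2X^{-4/3}$, and
$C_1\Lambda^2k_0^2X^2$ is half of this number. Since $y\leq Y$,
$$
YX^{-4/3}\leq C+C\Big(\frac{k_0X^{5/3}}Y\Big)^{q/2-1}Y^{(\beta-1)/2}.
$$
Hence either $Y\leq CX^{4/3}$ or $Y\leq Ck_0^\rho X^\sigma$, where
$$
\rho=\frac{q-2}{q+1-\beta},\qquad
\sigma=\frac{5q-2}{3(q+1-\beta)}.
$$

Clearly $0<\rho<1$. We have $\sigma\leq\frac43$, because
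$q+4\beta\leq6$. The inequality $\sigma>1$ is equivalent to
$2q+3\beta>5$. Since $\beta=\frac1{q-1}-\frac12$,
$$
2q+3\beta=2(q-1)+\frac3{q-1}+\frac12\geq2\sqrt6+\frac12>5,
$$
so indeed $\sigma>1$. If $X\leq1$ then $X^{4/3}\leq X^\sigma$, and if
$X\geq1$ then $Y\leq1\leq X^\sigma$. In all cases, therefore,
$$
Y(k')\leq Ck_0^\rho\,(k'-k)^{-\sigma}\,Y(k)^\sigma\qquad
(k_0\leq k<k'\leq2k_0),
$$
which is also true when $Y(k')=0$. Lemma \ref{iter} applies with
$\delta=k_0$ as soon as $k_0^{\rho-\sigma}$ is small enough. For such a
$k_0$ we get $Y(2k_0)=0$, that is, $m\leq4k_0^2$.
\cqd

\begin{teo}
\label{three}
Let $d=3$ and $1<\gamma<2$, and assume (\ref{H1}) and (\ref{H3}). Let
$f$ be any nondecreasing function in
$C([0,\infty))\cap C^\infty((0,\infty))$. Then there exist
$u,m\in C^\infty((0,T)\times\Tt^3)$, with $m>0$, that solve the two
equations in (\ref{mfg}) and satisfy
$$
\iint\big(m|Du|^\gamma+m|f(m)|\big)<\infty,
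$$
$$
\lim_{t\to0}\|m(t)-m_0\|_1=0,\qquad\lim_{t\to T}\|u(t)-u_T\|_1=0.
$$
\end{teo}
\Pf For $\gamma<\frac32$ this follows from theorem \ref{classical}.
Suppose $\gamma\geq\frac32$, and consider the solutions $(u_j,m_j)$. In
what follows, ``locally'' means on compact subsets of
$(0,T)\times\Tt^3$, uniformly in $j$.

By theorem \ref{interior} the $m_j$ are locally bounded. Hence so are
the functions $f_j(m_j)$, and on each compact set they equal $f(m_j)$
for large $j$. By proposition \ref{first}, $u_j$ is bounded below and is
bounded in $L^1$ at each time. As $-\partial_tu_j-\Delta u_j$ is locally
bounded above, comparison with the heat equation shows that $u_j$ is
locally bounded.

The interior gradient estimate for quasilinear equations of at most
quadratic growth \cite[Chapter V]{LSU} now bounds $Du_j$ locally in a
H\"older norm. The drift being locally bounded, $m_j$ is locally
H\"older continuous. By Harnack's inequality \cite{AS} and $\int m_j=1$,
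it is locally bounded away from zero. The Schauder estimates then bound
all derivatives of $u_j$ and $m_j$ locally. A subsequence converges to a
smooth solution $(u,m)$ with $m>0$. The integral in the statement is
finite by proposition \ref{first} and Fatou's lemma.

It remains to check the boundary values. By (\ref{flux}) and the bounds
on $I$ and $K$, for every $\varphi\in C^1(\Tt^3)$,
$$
\Big|\int\varphi\,(m_j(t)-m_0)\Big|\leq C\|D\varphi\|_\infty\sqrt t.
$$
The same holds for $m$. Since $\sqrt{m(t)}$ is bounded in $H^1$, the
family $m(t)$ is precompact in $L^1$. Thus $m(t)\to m_0$ in $L^1$ as
$t\to0$.

Finally, $f_j(m_j)\leq f(r)+m_jf_j(m_j)/r$ for every $r>0$. Combining
this with (\ref{mean}) and the lower bound in proposition \ref{first},
we get
$$
\|u_j(t)-u_T\|_1\leq\big(C+f(r)\big)(T-t)+\frac Cr.
$$
Letting $j\to\infty$, then $t\to T$, and then $r\to\infty$ completes the
proof.
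\cqd

\begin{thebibliography}{CGPT15}

\bibitem[AS67]{AS}
D. G. Aronson and J. Serrin.
Local behavior of solutions of quasilinear parabolic equations.
{\em Arch. Rational Mech. Anal.}, 25:81--122, 1967.

\bibitem[B\'E85]{BE}
D. Bakry and M. \'Emery.
Diffusions hypercontractives.
In {\em S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123,
pages 177--206. Springer, 1985.

\bibitem[CG21]{CG}
M. Cirant and A. Goffi.
Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and
applications to mean field games.
{\em Ann. PDE}, 7, 2021. arXiv:2007.14873.

\bibitem[CGPT15]{CGPT}
P. Cardaliaguet, P. J. Graber, A. Porretta, and D. Tonon.
Second order mean field games with degenerate diffusion and local
coupling.
{\em NoDEA}, 22:1287--1317, 2015.

\bibitem[CLLP12]{CLLP}
P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, and A. Porretta.
Long time average of mean field games.
{\em Netw. Heterog. Media}, 7:279--301, 2012.

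\bibitem[GM18]{GM}
P. J. Graber and A. R. M\'esz\'aros.
Sobolev regularity for first order mean field games.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1557--1576, 2018.

\bibitem[Gof26]{Goffi}
A. Goffi.
Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs
in 2D and mean field games.
arXiv:2603.09515, 2026.

\bibitem[Gom02]{Gomes}
D. A. Gomes.
A stochastic analogue of Aubry-Mather theory.
{\em Nonlinearity}, 15:581--603, 2002.

\bibitem[GPS15]{GPS}
D. A. Gomes, E. Pimentel, and H. S\'anchez-Morgado.
Time-dependent mean-field games in the subquadratic case.
{\em Comm. Partial Differential Equations}, 40:40--76, 2015.

\bibitem[KS80]{KS}
D. Kinderlehrer and G. Stampacchia.
{\em An Introduction to Variational Inequalities and Their Applications}.
Academic Press, 1980.

\bibitem[Lio]{Lions}
P.-L. Lions.
Lectures on mean field games at the Coll\`ege de France.

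\bibitem[LL07]{LL}
J.-M. Lasry and P.-L. Lions.
Mean field games.
{\em Jpn. J. Math.}, 2:229--260, 2007.

\bibitem[LSU68]{LSU}
O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva.
{\em Linear and Quasilinear Equations of Parabolic Type}.
American Mathematical Society, 1968.

\bibitem[Por15]{Porretta}
A. Porretta.
Weak solutions to Fokker-Planck equations and mean field games.
{\em Arch. Ration. Mech. Anal.}, 216:1--62, 2015.

\bibitem[PS17]{PS}
A. Prosinski and F. Santambrogio.
Global-in-time regularity via duality for congestion-penalized mean
field games.
{\em Stochastics}, 89:923--942, 2017.

\end{thebibliography}

\end{document}
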